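# All differentials of higher spectral sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matschke attached to an object with $n$ compatible filtrations a family of pages, indexed by words and carrying up to $n$ differentials each. We show that these differentials anticommute, and that under an additivity assumption each of their $2^n-1$ sums again leads to a page. For chain complexes we determine all natural maps between all pages, for finite and infinite words. They form an exterior algebra on each page and vanish between different pages. One further differential appears, exactly on the pages of infinite words in which two letters recur. The main tool is a décalage for several filtrations.

## 1. Introduction

Suppose that we are given

- (a) a chain complex with $n$ compatible $\mathbb Z$-filtrations, or
- (b) a space or spectrum with $n$ such filtrations, and a generalized homology theory.

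Building on [M1], Matschke [M2] organizes these data into a *higher spectral sequence*. Its pages $S(P;\omega)$ are indexed by words $\omega$, and $P$ runs through a quotient of $\mathbb Z^n$. His main theorem [M2, Theorem 3.6] provides up to $n$ differentials $d^j$ on a page, and three ways to move on. The letter $j$ takes homology with respect to $d^j$, the letter $j^\infty$ does so infinitely often, and $\mathsf x$ then solves an extension problem. After $n$ infinite steps and $n$ extension problems one arrives at the homology of the given object.

That theorem does not say how the differentials interact or whether there are others, and it leaves out infinite words other than $j^\infty$. Our answers are informally as follows. The first two hold in both settings, the others in setting (a).

1. The $d^j$ anticommute.
2. Under an additivity assumption, the homology of each sum $\sum_{j\in J}d^j$ is again a page. In [M2] this page is reached only through $|J|-1$ infinite steps and as many extension problems.
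3. Every page of a finite word is the first page of another filtration on the same complex. Passing to that filtration is an equivalence of localized categories.
4. The natural maps from a page to itself form an exterior algebra. It is generated by the $d^j$, together with one new differential if the word is infinite and exactly two letters recur in it.
5. All natural maps between different pages are zero.

So for chain complexes the list of differentials is now complete.

For $n=1$, the construction in 3 is Deligne's décalage [D, 1.3.3], and the equivalence is due to Cirici and Guillén [CG, Theorem 2.19]. We use their adjunction argument. For $n\ge2$ it has to be combined with a change of cone, which geometrically is a chart of the blow-up of affine space at the origin. The computation in Lemma 3.8 is modelled on the behaviour of the functor $L\eta$ on Koszul complexes [BMS, §7]. The recursion behind the pages is the fully subtractive algorithm, and the sets $B$ below also occur in discrete geometry [DV, BJJP]. The first assertion of Lemma 3.9 is a form of the rational independence of letter frequencies in Arnoux–Rauzy words [A, DHS].

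**Outline.** Section 2 collects background. Section 3.1 defines the pages, Section 3.2 states the main theorem, and Section 3.3 proves it. Section 3.4 treats $n=2$ and irrational slopes.

## 2. Preliminaries on spectral systems

Give $\mathbb Z^n$ the product order, and regard it as a graph with edges $\{x,x+e_i\}$. Put $\mathbb N=\{0,1,\dots\}$. A *convex* set is a difference of two downsets.

An *exact couple system* $E$ consists of groups $E^p_q$ for downsets $q\subseteq p$, functorial maps $\ell$ induced by inclusions, and natural exact triangles $E^q_z\to E^p_z\to E^p_q\to E^q_z$. For $z\subseteq q\subseteq p\subseteq b$ put
$$S^{pz}_{bq}=\operatorname{im}(E^p_z\to E^b_q).$$
We use the following facts from [M1, §4] and [M2, §2].

- **(S1)** The maps $\ell$ pass to these terms. Shrinking $z$ gives a subgroup, and enlarging $b$ gives a quotient.
- **(S2)** If $z\subseteq p'$ and $q\subseteq b'$, there is a differential $S^{pz}_{bq}\to S^{p'z'}_{b'q'}$. These differentials are compatible with the maps $\ell$.
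- **(S3)** If $z=p'$ and $q=b'$, its kernel is $S^{pq'}_{bq}$ and its cokernel is $S^{p'z'}_{pq'}$.
- **(S4)** The images of the groups $E^p_\emptyset$ filter the *limit* $E^{\mathbb Z^n}_\emptyset$, with quotients $S^{p\,\emptyset}_{\mathbb Z^n q}$.

We always assume that $E$ is *excisive*: the maps $E^a_{a\cap c}\to E^{a\cup c}_c$ are isomorphisms. Then $E^p_q=E(W)$ depends only on $W=p\setminus q$. If $W$ is partitioned into finitely many unions of connected components $W_i$, the exact triangles give $E(W)=\bigoplus E(W_i)$. We call $E$ *additive* if this also holds for infinite partitions.

For a submonoid $\Lambda\subseteq\mathbb Z^n$ put $V=\Lambda\cap-\Lambda$ and $\Lambda^+=\Lambda\setminus V$. When $\Lambda$ is understood, $x\le y$ means $y-x\in\Lambda$, and $x<y$ means $y-x\in\Lambda^+$. A *$\Lambda$-downset* is a set $a$ with $a-\Lambda=a$, and the *principal* ones are the sets $P-\Lambda$. We call $\Lambda$ a *cone* if $\Lambda=V+\sum_{j\in Y}\mathbb N\delta^j$ for a basis $(\delta^j)_{j\in Y}$ of $\mathbb Z^n/V$.

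Fix a commutative ring $\Bbbk\ne0$. For a cone $\Lambda$, let $\mathcal F(\Lambda)$ be the category of $\mathbb Z$-graded chain complexes $C$ of $\Bbbk$-modules, filtered by subcomplexes $F_a$ indexed by the $\Lambda$-downsets. We require that $F_{\mathbb Z^n}=C$ and that $F$ turns arbitrary unions into sums and finite intersections into intersections. Put $\mathcal F_n=\mathcal F(\mathbb N^n)$. The basis $(\delta^j)$ identifies $\mathcal F(\Lambda)$ with $\mathcal F_{|Y|}$.

An object of $\mathcal F_n$ has the additive system $E^p_q=H(F_p/F_q)$. A *weak equivalence* is a morphism that is a quasi-isomorphism on every $F_a$; it induces isomorphisms on all $S$-terms. The *Rees complex* $\bigoplus_PF_{P-\Lambda}$ is a complex of graded $\Bbbk[\Lambda]$-modules, in which monomials act by inclusions.

A complex is *cellular* if it has a basis of homogeneous cells with positions in $\mathbb Z^n$, and $F_a$ is spanned by the cells with position in $a$. For a finite family $g=(g_\alpha)$ in $\Lambda$, let $K(g)$ be the exterior algebra on generators $\xi_\alpha$ of degree $-1$ and position $-g_\alpha$. Its differential is left multiplication by $\sum_\alpha\xi_\alpha$.

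**Lemma 2.1.** *Let $C\in\mathcal F(\Lambda)$.*

1. *A morphism that is a quasi-isomorphism on all principal downsets is a weak equivalence.*
2. *Every class in an $S$-term of $C$ is the image of a class of a finite cellular complex.*
3. *Suppose that the $g_\alpha$ involve pairwise disjoint sets of basis vectors. If $x\in F_{-\Lambda}C_0$ and $dx\in\sum_\alpha F_{-g_\alpha-\Lambda}$, then some morphism $K(g)\to C$ sends $1$ to $x$.*

*Proof.* (1) The intersection of two principal downsets is principal. So Mayer–Vietoris and induction treat finite unions of principal downsets. Then pass to directed unions.

(2) By (1), a semifree resolution of the Rees complex gives a weak equivalence from a cellular complex to $C$. In it every element lies in a finite cellular subcomplex.

(3) Put $g_A=\sum_{\alpha\in A}g_\alpha$. Then $-g_A-\Lambda$ is the intersection of the sets $-g_\alpha-\Lambda$ with $\alpha\in A$. By distributivity, the Čech complex with terms $\bigoplus_{|A|=i}F_{-g_A-\Lambda}$ and differential $\partial$ is exact for $i>0$. A morphism $K(g)\to C$ is a sequence of elements $x^{(i)}$ of these terms with $dx^{(i)}=\partial x^{(i+1)}$. Put $x^{(0)}=x$. The hypothesis provides $x^{(1)}$, and the later terms exist because $\partial dx^{(i)}=ddx^{(i-1)}=0$. ∎

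## 3. Higher spectral sequences

### 3.1 Pages of finite and infinite words

We start from the data $\Lambda=\mathbb N^n$, $Y=[n]$, $\delta^j=e_j$, $s=0$ and $B=\{0\}$. For $j\in Y$ there are two *moves*.

- The *letter* $j$ replaces $\delta^i$ by $\delta^i-\delta^j$ for $i\in Y\setminus\{j\}$, $s$ by $s+\delta^j$, and $B$ by $B+\{0,\delta^j\}$.
- The *block* $j^\infty\mathsf x$ removes $j$ from $Y$ and adds $\mathbb Z\delta^j$ to $V$ and to $B$.

Both moves enlarge the cone $\Lambda=V+\sum_{i\in Y}\mathbb N\delta^i$. The vector $r^j=s+\delta^j$ is the direction of the $j$-th differential of [M2].

A *word* $\omega$ is a finite or infinite sequence of moves. The admissible words of [M2] are our finite words and those ending in $j^\infty$, which we read as $jjj\cdots$. Let $I$ be the set of letters that occur infinitely often. An index $k$ refers to the prefix $\omega_k$ with $k$ moves, and we add an index $\omega$ when several words are in play.

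For infinite $\omega$, let $\Lambda$, $V$ and $B$ be the unions over all prefixes, and let $Y$ be the eventual value of $Y_k$. For any word put
$$p=-\Lambda,\qquad q=-\Lambda^+,\qquad b=\bigcup_k(p+s_k),\qquad z=\bigcap_k(q-s_k).$$
These are $\Lambda$-downsets, and $b+z\subseteq q$. Define $S(P;\omega)$ as the $S$-term of their translates by $P\in\mathbb Z^n/V$.

The next lemma is proved in [M2, §3.3] for finite words without blocks. We need it in general.

**Lemma 3.1.** *For a finite word, $B$ is connected, $V\subseteq B\subseteq\Lambda$, and $B=s-B$. Every $y\notin B$ adjacent to $B$ satisfies $y<0$ or $y>s$.*

*Proof.* We use induction on the word, marking the data after a move by a prime. The inclusions and the symmetry are immediate. So is the fact that $r^j-e_j\in B$ for $j\in Y$. Since $r^j\in B+\delta^j$, the set $B\cup(B+\delta^j)$ is connected, and hence so is $B'$.

By symmetry it remains to show that $x\in B$ implies $x-e_i\in B$ or $x-e_i<0$. As $V\subseteq B$, it suffices to obtain $x-e_i\in B$ or $x-e_i\le0$. A block clearly preserves this property. A letter $j$ preserves it because $\Lambda^+\subseteq\delta^j+\Lambda'$: if $x-e_i<0$, then $x-e_i$ and $x+\delta^j-e_i$ both lie in $-\Lambda'$. ∎

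For any word, a point $y\notin B$ adjacent to $B$ therefore satisfies $y<0$, or $y>s_k$ for all $k$. So $B$ is the component of $0$ in $b\setminus q$, and $-B$ is the component of $0$ in $p\setminus z$. Consequently
$$S(P;\omega)=\operatorname{im}\big(E(P-B)\to E(P+V)\to E(P+B)\big).\tag{1}$$
For admissible words this is the page of [M2].

We now enlarge the alphabet. For $J=\{j,i_1,\dots,i_l\}\subseteq Y$, let $J$ also denote the word $j\,i_1^\infty\mathsf x\cdots i_l^\infty\mathsf x$. It produces
$$V'=V+\sum_{i\in J}\mathbb Z(\delta^i-\delta^j),\qquad s'=s+\delta^j,\qquad B'=B+\{0,\delta^j\}+V',$$
and $\Lambda'/V'$ has the basis consisting of $\delta^j$ and the $\delta^i-\delta^j$ with $i\in Y\setminus J$. Modulo $V'$, none of this depends on the choice of $j\in J$. Note that $\Lambda^+\subseteq\Lambda'^+$.

**Lemma 3.2.** *Every word has the same $\Lambda$, $B$, $b$ and $z$ as a word in* normal form *$XJ_1J_2\cdots$. Here $X\subseteq[n]$ stands for the blocks $i^\infty\mathsf x$ with $i\in X$.*

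*Proof.* Append a block to a normal form $\rho J$. If it inverts $\delta^i-\delta^j$, we obtain $\rho\,(J\cup\{i\})$. If it inverts $\delta^j$, we obtain the same $\Lambda$, $B$ and $s\bmod V$ as for $\rho$ followed by the blocks of all $i\in J$. Induction on the number of sets $J$ absorbs all blocks. ∎

### 3.2 Main theorem

A *natural map* $S(P;\omega)_m\to S(Q;\tau)_{m'}$ is a natural transformation of functors on $\mathcal F_n$, where $m$ and $m'$ are homological degrees. It is not assumed to be additive.

**Theorem 3.3 (Main theorem).** *Let $E$ be an excisive exact couple system and $\omega$ a finite word.*

**(a)** *The differentials $d^j\colon S(P;\omega)\to S(P-r^j;\omega)$, $j\in Y$, satisfy $d^id^j=-d^jd^i$ and $d^jd^j=0$.*

**(b)** *Let $\emptyset\ne J\subseteq Y$, and if $|J|>1$ let $E$ be additive. With $d^J=\sum_{j\in J}d^j$ there is a natural isomorphism of $\mathbb Z^n/V_{\omega J}$-graded groups*
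$$H\Big(\bigoplus_{P\in\mathbb Z^n/V_\omega}S(P;\omega),\ d^J\Big)\cong\bigoplus_{P\in\mathbb Z^n/V_{\omega J}}S(P;\omega J).$$

*For filtered complexes the following hold, where now $\omega$ and $\tau$ may be infinite.*

**(c)** *For each finite word $\rho$ there is a functor $\operatorname{Dec}_\rho\colon\mathcal F_n\to\mathcal F(\Lambda_\rho)$ that changes only the filtration. For all continuations $\tau$ of $\rho$ it satisfies*
$$S(P;\tau)_m(\operatorname{Dec}_\rho C)=S(P+ms_\rho;\rho\tau)_m(C).$$
*It becomes an equivalence of categories after inverting the weak equivalences in the target and their preimages in the source.*

**(d)** *The natural maps from the $\omega$-page to itself form an exterior algebra over $\Bbbk$, with the following generators of degree $-1$:*

- *a differential $d^j$ of direction $r^j$ for each $j\in Y\setminus I$;*
- *if $I=\{i,j\}$ has exactly two elements, one more differential $d^*$, of direction $r^*=s+\delta^i+\delta^j$.*

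*The directions are computed on any sufficiently long prefix. Explicitly, a natural map is a unique multiple of the monomial with the same source and target, and it is zero if there is no such monomial.*

**(e)** *If $B_\omega\ne B_\tau$, every natural map from a term of the $\omega$-page to a term of the $\tau$-page is zero.*

If $B_\omega=B_\tau$, the two pages coincide by (1). So (d) and (e) cover all pairs of pages. For $|J|=1$, part (b) is [M2, Theorem 3.6(c)].

**Corollary 3.4.**

1. *Let $E$ be additive. The page of any finite word arises, by taking homology finitely often, from the first page $E(P+\mathbb Z^X)$ of a subfamily of the filtrations. From there at most one infinite step and one extension problem are needed to reach the limit.*
2. *Let $\Bbbk$ be a field and $\omega$ finite. The homology of any nonzero differential $\sum a_jd^j$ is the $\omega J$-page, where $J=\{j:a_j\neq0\}$.*

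*Proof.* The first claim in (1) follows from Lemma 3.2 and (b). If $Y\neq\emptyset$, appending $J=Y$ leaves a single index $j$, and $j^\infty\mathsf x$ then gives the limit.

For (2), the vectors $r^j=s+\delta^j$ are linearly independent modulo $V$, since $s\in\Lambda$. So the lattice spanned by the $r^j$ with $j\in J$ has a character with values $a_j$ on them. Rescaling by it on each coset conjugates $\sum a_jd^j$ into $d^J$. ∎

**Remark 3.5 (Scope).** Parts (a) and (b) apply to spaces and spectra. Parts (d) and (e) concern chain complexes, and they imply that any operation natural in exact couple systems agrees on complexes with one of ours. On filtered spectra the stable stems give further operations, which we do not classify. The remaining infinite step in Corollary 3.4 has the usual convergence problems.

### 3.3 Proof of the main theorem

#### Sums of differentials

Fix a finite word. For arbitrary $\Lambda$-downsets $q\subseteq p$ put $G(p,q)=S^{p,\,q-s}_{p+s,\,q}$. Given $q''\subseteq q'\subseteq q\subseteq p$, (S2) and (S3) yield a complex
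$$G(p+s,q+s)\to G(q,q')\to G(q'-s,q''-s)\quad\text{with homology}\quad S^{q,\,q''-s}_{p+s,\,q'}.\tag{2}$$
Call $(p,q)$ a *layer* if $(p\setminus q)/V$ is an antichain. Unless $E$ is additive, we require this antichain to be finite.

**Lemma 3.6.** *For a layer, $G(p,q)=\bigoplus_{P\in(p\setminus q)/V}S(P;\omega)$. For two layers $(p,q)$ and $(q,q')$, the component of $G(p,q)\to G(q-s,q'-s)$ from $P$ to $P'-s$ vanishes unless $P'\equiv P-\delta^j$ modulo $V$ for some $j$. In that case it is $d^j$.*

*Proof.* Let $P\in p\setminus q$. Points $<P$ lie in $q$, and points $>P$ lie outside $p$. By Lemma 3.1, $P+B$ is therefore a component of $(p+s)\setminus q$, and $P-B$ is a component of $p\setminus(q-s)$. Incomparable points $P$ give different components. The remaining components of $p\setminus(q-s)$ lie in $q$. So $E^p_{q-s}\to E^{p+s}_q$ is the direct sum of the maps in (1) and a zero map. This proves the first claim.

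The inclusion and projection of the summand $P$ are the maps
$$G(P-\Lambda,P-\Lambda^+)\xrightarrow{\ \ell\ }G(p,q)\xrightarrow{\ \ell\ }G(\{x\not>P\},\{x\not\ge P\}).$$
By (S2), the component in question is thus the differential
$$G(P-\Lambda,P-\Lambda^+)\to G(\{x\not>P'\}-s,\{x\not\ge P'\}-s),$$
which does not depend on the layers. If $P'\not<P$, then $P-\Lambda^+\subseteq\{x\not\ge P'\}$. So the map factors through a term $G(a,a)=0$. If $P'<P$, then $P'$ is maximal in $q\supseteq P-\Lambda^+$, so $P'\equiv P-\delta^j$ for some $j$. Finally, $d^j$ is defined in [M2] as this component for particular lexicographic layers. ∎

For an infinite word and a prefix $\omega_k$ containing all its blocks, the lemma and (S1) show that $S(P;\omega)$ is a subquotient of $S(P;\omega_k)$.

*Proof of (a).* Let $p=P-\Lambda$. Let $q$, $q'$ and $q''$ consist of the points $P-v$ for which $v\in\Lambda$ has coordinate sum at least $1$, $2$ and $3$ in the basis $(\delta^j)$. These give three finite layers. By Lemma 3.6, the components of the zero composite in (2) are $d^id^j+d^jd^i$ and $d^jd^j$. ∎

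*Proof of (b).* Let $j\in J$, and write $V'$ and $\Lambda'$ for the data of $\omega J$. Order $\mathbb Z^n/V'$ lexicographically in the basis of $\Lambda'$, with $\delta^j$ as the least positive element. Let $q$ be the set of points at most $P$ in this order, and put $p=q+\delta^j$, $q'=q-\delta^j$ and $q''=q-2\delta^j$.

The successive differences are cosets of $V'$. They are antichains for $\Lambda$, because the coordinate sum vanishes on $V'$. Moreover $\delta^i\equiv\delta^j \pmod{V'}$ exactly when $i\in J$. So by Lemma 3.6 both maps in (2) are $d^J$. The homology is
$$S^{q,\,q'-s-\delta^j}_{q+s+\delta^j,\,q'}.$$
By Lemma 3.6 for the word $\omega J$, this is $S(P;\omega J)$. ∎

#### Décalage

For $C\in\mathcal F(\Lambda)$ and $s\in\Lambda$ define two new filtrations:
$$(\operatorname{Dec}_sF)_aC_m=F_{a+ms}C_m\cap d^{-1}F_{a+(m-1)s},\qquad(\operatorname{Sh}_sF)_aC_m=F_{a-ms}C_m.$$
One checks directly that $\operatorname{Dec}_s\operatorname{Dec}_{s'}=\operatorname{Dec}_{s+s'}$ and $\operatorname{Dec}_s\operatorname{Sh}_s=\operatorname{id}$. The identity of $C$ is a filtered map $\operatorname{Sh}_s\operatorname{Dec}_sC\to C$. Furthermore
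$$S^{pz}_{bq}(\operatorname{Dec}_sC)_m=S^{p+ms,\;z+(m-1)s}_{b+(m+1)s,\;q+ms}(C)_m.\tag{3}$$
Indeed, both sides are represented by the $x\in F_{p+ms}$ with $dx\in F_{z+(m-1)s}$. If such an $x$ equals $w+dy$ with $w\in F_{q+ms}$ and $y\in F_{b+(m+1)s}$, then $w\in(\operatorname{Dec}_sF)_q$ and $y\in(\operatorname{Dec}_sF)_b$ automatically. In particular
$$H_m\big((\operatorname{Dec}_sF)_a\big)=\operatorname{im}\big(H_m(F_{a+ms})\to H_m(F_{a+(m+1)s})\big).\tag{4}$$

Define $\operatorname{Dec}_\rho C$ by restricting the filtration to $\Lambda_\rho$-downsets and applying $\operatorname{Dec}_{s_\rho}$. Then (3) is the formula in (c). In general $\operatorname{Dec}_s$ destroys distributivity, but the change of cone prevents this.

**Lemma 3.7.** *$\operatorname{Dec}_\rho C$ lies in $\mathcal F(\Lambda_\rho)$.*

*Proof.* It suffices to treat one move. Blocks are trivial and intersections are always preserved, so consider unions for a letter $j$, leading from $\Lambda$ to $\Lambda'$. Put $\delta=\delta^j$. For every $\Lambda'$-downset $c$ we claim that
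$$F_c\cap d^{-1}F_{c-\delta}=F_{c-\delta}+\sum_{P\in c}\big(F_{P-\Lambda}\cap d^{-1}F_{P-\Lambda^+}\big).$$
This suffices, since the right side turns unions into sums.

From $\Lambda^+\subseteq\delta+\Lambda'$ we get $P-\Lambda^+\subseteq c-\delta$ for $P\in c$. This gives "$\supseteq$", and it shows that $c\setminus(c-\delta)$ is an antichain for $\Lambda$, modulo $V$.

For "$\subseteq$", write $x=w+\sum x_P$ with $w\in F_{c-\delta}$ and $x_P\in F_{P-\Lambda}$, where $P$ runs through this antichain. If $dx\in F_{c-\delta}$, then $dx_P$ lies both in $F_{P-\Lambda}$ and in $F_{c-\delta}+\sum_{P'\neq P}F_{P'-\Lambda}$. By distributivity it lies in $F_{P-\Lambda^+}$. ∎

To go backwards, let $\Lambda\supseteq\mathbb N^n$ be a cone and $C\in\mathcal F(\Lambda)$, with Rees complex $N$. Let $t_i$ be the monomial of $e_i$, and put
$$RC=N\otimes\textstyle\bigwedge(\zeta_1,\dots,\zeta_n),\qquad d\zeta_i=1-t_i.$$
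Here $\zeta_i$ has degree $1$ and position $e_i$, and $N_P$ has position $P$. Filtering by position makes $RC$ an object of $\mathcal F_n$; it is the usual model of a homotopy colimit. The inclusions $N_P\subseteq C$ and $\zeta_i\mapsto0$ define a chain map $\epsilon\colon RC\to C$, which respects $\Lambda$-downsets.

**Lemma 3.8.** *Let $(\Lambda,s)$ be the data of a word with at most one move, and let $C\in\mathcal F(\Lambda)$. Then $\epsilon\colon\operatorname{Dec}_sRC\to\operatorname{Dec}_sC$ is a quasi-isomorphism on each principal $\Lambda$-downset.*

*Proof.* The Rees complex of $RC$ with respect to $\Lambda$ is
$$M=N\otimes_\Bbbk\Bbbk[\Lambda]\otimes\textstyle\bigwedge(\zeta),\qquad d\zeta_i=\bar t_i-t_i,$$
where bars denote the action of the middle factor. The map $\epsilon\colon M\to N$ removes bars and kills the $\zeta_i$. By (4) we must show that it maps $\bar t^sH(M)$ isomorphically onto $t^sH(N)$.

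For the empty word, the $\bar t_i-t_i$ can serve as polynomial variables over $N$, so $M$ is a Koszul resolution of $N$. For a block $j^\infty\mathsf x$ we invert $\bar t_j$ in this resolution. This does not change the homology, on which $\bar t_j$ acts as the unit $t_j$.

For a letter $j$ we have $\Bbbk[\Lambda]=\Bbbk[u_1,\dots,u_n]$, with $t^s=t_j=u_j$ and $t_i=u_ju_i$ for $i\ne j$. Put $v_i=\bar u_i-u_i$ for all $i$. Put $\zeta_j'=\zeta_j$, and $\zeta_i'=\zeta_i-\bar u_i\zeta_j$ for $i\neq j$. Then
$$d\zeta'_j=v_j,\qquad d\zeta_i'=u_jv_i\quad(i\ne j).$$
So $M$ is the tensor product over $\Bbbk[u]$ of $N$ and the $n$ complexes $\Bbbk[u][v_i]\otimes\bigwedge(\zeta_i')$. Each of these is the direct sum of $\Bbbk[u]$ and of two-term complexes $\Bbbk[u]\to\Bbbk[u]$ with differential $1$ or $u_j$.

Hence $M=N\oplus\ker\epsilon$, and $u_j$ is null-homotopic on $\ker\epsilon$. Since $\zeta_j$ is a homotopy between $\bar u_j$ and $u_j$, we get $\bar u_jH(M)=u_jH(N)$. ∎

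*Proof of (c).* Let $\rho$ be a single move with data $(\Lambda,s)$, and put $\Phi=R\operatorname{Sh}_s$. By Lemmas 3.7, 3.8 and 2.1(1), $\epsilon$ is a natural weak equivalence $\operatorname{Dec}_\rho\Phi\to\operatorname{id}$.

For $C\in\mathcal F_n$, let $C|\in\mathcal F(\Lambda)$ be its restriction. There is a natural zigzag
$$C\leftarrow RC\to R(C|)\leftarrow R\operatorname{Sh}_s\operatorname{Dec}_\rho C=\Phi\operatorname{Dec}_\rho C.$$
It commutes with the augmentations to $C$. After applying $\operatorname{Dec}_\rho$, these augmentations are weak equivalences, by Lemma 3.8 and (4). So $\operatorname{Dec}_\rho$ sends the zigzag to weak equivalences, and $\Phi$ induces an inverse on the localizations.

By (4), further décalages preserve weak equivalences. So $\operatorname{Dec}_\rho$ and $\Phi$ remain inverse after inverting the larger classes of maps belonging to any longer word. Induction on the number of moves finishes the proof. ∎

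We will use (c) in the following form.

> **(T)** Every natural map from the $\rho\omega$-page to the $\rho\tau$-page is induced, through $\operatorname{Dec}_\rho$, by a unique natural map from the $\omega$-page to the $\tau$-page on $\mathcal F(\Lambda_\rho)$.

#### Maps from a page to itself

By (T) we may delete a prefix. So we assume that $\omega$ has no blocks and that each of its letters recurs; a finite word becomes empty. Then $B$ and all $s_k$ lie in $\mathbb Z^I$. The cone $\Lambda_k$ has the basis consisting of $\delta_k^i\in\mathbb Z^I$ for $i\in I$ and $e_i-s_k$ for $i\notin I$. Put
$$h=|I|,\qquad \mathbf 1=\sum_{i\in I}e_i,\qquad \mathfrak a=\{r\in\mathbb Z^I: r>s_k\text{ for all }k\}.$$
For $h\le1$ the set $\mathfrak a$ is empty.

**Lemma 3.9.** *Let $h\ge2$. The coordinates of any nonzero $w\in\mathbb Z^I$ in the basis $(\delta_k^i)_{i\in I}$ all tend to $+\infty$ or all tend to $-\infty$. In particular $\Lambda$ orders $\mathbb Z^I$ totally.*

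*The set $\mathfrak a$ has the least element $\mathbf 1$ if $h=2$, and no least element if $h\geq3$. Each $r\in\mathfrak a$ satisfies $r-s_k\in\Lambda_k$ for large $k$.*

*Proof.* The letter $j$ replaces the coordinate $w_j$ by $\sigma=\sum_iw_i$. Put $y_i=\sigma-w_i$. Then $\sum y_i=(h-1)\sigma$, so $y\neq0$. The letter $j$ keeps $y_j$, and it adds $y_j$ to $\sigma$ and to all other $y_i$. Up to a common summand, it thus replaces $y_j$ by $0$.

Suppose that $\min y<0<\max y$ at all times. Then the integer $\max y-\min y$ never increases, so it is eventually constant. From then on, the set of indices attaining the maximum never gains an element, and it no longer contains $j$ once $j$ has been played. Since all letters recur, this set becomes empty, which is absurd.

So at some time $y\ge0$, after replacing $w$ by $-w$ if necessary. Once a letter with $y_j>0$ is played, all $y_i$ are positive, and $\sigma$ then increases with every move. Hence all $w_j$ tend to $+\infty$.

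Now put $\Delta_k=\sum_{i\in I}\delta^i_k$. Induction gives $(h-1)s_k+\Delta_k=\mathbf 1$. For $r\in\mathbb Z^I$ and $w=(h-1)r-\mathbf 1$ we get
$$(h-1)(r-s_k)=w+\Delta_k.$$
By the first part, $r\in\mathfrak a$ if and only if $w\ge0$, and in that case $r-s_k\in\Lambda_k$ for large $k$. If $h=2$, the condition reads $r\ge\mathbf 1$. If $h\ge3$, then $w\ne0$ by divisibility. So for $r\in\mathfrak a$ and large $k$ we have $w-(h-1)\Delta_k>0$, that is, $r-\Delta_k\in\mathfrak a$. ∎

*Proof of (d).* **The generators.** Let $i\notin I$. For convex $W\subseteq P+\mathbb Z^I$, the set $W\cup(W-e_i)$ is convex. Its connecting map $E(W)\to E(W-e_i)$ is natural in $W$, so by (1) it induces a map $d^i$ on the page.

If $h=2$, order $\mathbb Z^n$ lexicographically, comparing first the coordinates outside $I$ and then using Lemma 3.9. Let $\tilde p$ and $\tilde q$ be the sets of nonpositive and negative points. The term $S^{\tilde p,\,\tilde p-\mathbf 1}_{\tilde q+\mathbf 1,\,\tilde q}$ has the components $\mp B$ at $0$, so it equals $S(0;\omega)$. Now (S2) gives the map $d^*$ of direction $\mathbf 1$.

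**Test complexes.** Suppose that all $-g_\alpha$ lie in $z$. Then the differential of $K(g)$ maps $F_{P+p}$ into $F_{P+z}$ and $F_{P+b}$ into $F_{P+q}$. So $S(P;\omega)(K(g))$ is free on the monomials of position $P$.

Let $K^0=K(g)\in\mathcal F_n$, where $g$ consists of the $e_i$ with $i\notin I$, together with $\mathbf 1$ if $h=2$. On its page, our generators act by left multiplication with the corresponding $\xi_\alpha$. Distinct monomials have distinct positions. It therefore suffices to prove the following claim, which also yields the exterior relations.

> A natural map $\theta\colon S(0;\omega)_0\to S(Q;\omega)_m$ that kills the class $1$ of $K^0$ is zero.

**Representing a class.** Let $\Theta_k=(\Lambda_k\cap\mathbb Z^I)+\sum_{i\notin I}\mathbb Ne_i$. This is a cone between $\mathbb N^n$ and $\Lambda_k$. Put
$$\hat p=-\bigcup_k\Theta_k,\qquad\hat z=(\hat p-\mathfrak a)\cup\bigcup_{i\notin I}(\hat p-e_i).$$
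Then $\hat p\subseteq p$ and $\hat z\subseteq z$, and $\hat p\setminus\hat z=(p\setminus z)\cap\mathbb Z^I$ has $-B$ as a component. By (1), every class in $S(0;\omega)_0(C)$ has a representative $x\in F_{\hat p}$ with $dx\in F_{\hat z}$.

As $\mathfrak a$ is totally ordered, for all large $k$ we have
$$x\in F_{-\Theta_k},\qquad dx\in\sum_\alpha F_{-g_\alpha-\Theta_k}.$$
Here $g$ consists of the $e_i$ with $i\notin I$ and, if $h\ge2$, one element $r\in\mathfrak a$. We are free to decrease $r$ within $\mathfrak a$. If $h=2$ take $r=\mathbf 1$. If $h\ge3$ take $r$ such that $-r$ is not the $\mathbb Z^I$-component of $Q$.

Choose $k$ so large that all $g_\alpha-s_k$ lie in $\Lambda_k$. Lemma 2.1(3) for the cone $\Theta_k$ gives a chain map $f\colon K(g)\to C$ with $f(1)=x$, which respects $\Lambda_k$-downsets. Let $\pi\colon K(g)\to K^0$ be the identity if $h\le2$, and the map killing the generator belonging to $r$ if $h\ge3$. By the choice of $r$, it is injective on $S(Q;\omega)$.

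**Conclusion.** The complex $\operatorname{Dec}_{s_k}K(g)$ is $K((g_\alpha-s_k)_\alpha)$, an object of $\mathcal F(\Lambda_k)$. So $f$ and $\pi$ become morphisms of $\mathcal F(\Lambda_k)$ after décalage. By (T) for the prefix $\omega_k$, and by (3), $\theta$ extends to $K(g)$ and commutes with $f$ and $\pi$. Now $\pi\theta(1)=0$ gives $\theta(1)=0$ in $K(g)$. Hence $\theta[x]=f\theta(1)=0$. ∎

#### Maps between different pages

*Proof of (e).* Let $\theta\colon S(P;\omega)_m\to S(Q;\tau)_{m'}$ be natural. It preserves $0$, by naturality for zero morphisms. Bring both words into normal form; the normal forms differ. If their initial sets $X_\omega$ and $X_\tau$ agree, use (T) to delete the longest common prefix. So either $X_\omega\ne X_\tau$, or both sets are empty and the words do not begin with the same $J$.

**Suppose that $\omega$ is empty** and $\tau$ begins with $J'$. By Lemma 2.1(3), each class in the source comes from a translate and shift of $K(e_1,\dots,e_n)$. On the first page of this complex $d^{J'}$ is multiplication by $\sum_{j\in J'}\xi_j$, which is exact. By (b) its $J'$-page vanishes, and so do all later pages. Hence $\theta=0$.

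In the other cases we tensor with a finite cellular complex $L$. We filter $C\otimes L$ by $\bigoplus_cF_{a-P_c}C\otimes c$, where $P_c$ is the position of the cell $c$. Our $L$ will have a cycle $c_0$ of degree $0$ and position $0$, which defines a morphism $\iota\colon C\to C\otimes L$, $x\mapsto x\otimes c_0$.

Let $x$ represent a class of $S(P;\omega)$, and let $y\in F_{b_\omega}L$. The Leibniz rule and $b_\omega+z_\omega\subseteq q_\omega$ give
$$x\otimes dy=\pm d(x\otimes y)\pm dx\otimes y\in dF_{P+b_\omega}+F_{P+q_\omega}.\tag{5}$$

**Suppose that $\tau$ is empty** and $\omega$ begins with $J\ni j$. Let $L$ have one further cell $y$, of position $e_j\in b_\omega$, with $dy=c_0$. Then $\iota$ is split injective on the first page. By (5) it is zero on the $\omega$-page. So $\iota\theta=\theta\iota=0$, and $\theta=0$.

**In the remaining cases** there is a lattice path in $\Lambda_\tau\cap b_\omega$ from $0$ to a point $v$ with
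$$\text{(A)}\quad v\in q_\omega\qquad\text{or}\qquad\text{(B)}\quad v\in V_\omega\cap\Lambda_\tau^+.$$
To see this, recall that the moves $J$ only enlarge $\Lambda^+$.

- If $i\in X_\tau\setminus X_\omega$, the path $0,-e_i$ is of type (A).
- If $i\in X_\omega\setminus X_\tau$, the path $0,e_i$ is of type (B).
- Let $\omega$ begin with $J$ and $\tau$ with $J'\ne J$. Choose $j\in J$ and $j'\in J'$, not both in $J\cap J'$. The path $0,\ e_j,\ e_j-e_{j'}$ is of type (A) if $j'\notin J$, and of type (B) otherwise.

Let $L$ be the cellular chain complex of an interval mapped to this path. Each vertex has the position of its image, and each edge has the position of its larger endpoint. Let $c_0$ and $c$ be the first and last vertex.

The augmentation $C\otimes L\to C$ is a retraction of $\iota$. It respects $\Lambda_\tau$-downsets, since the path lies in $\Lambda_\tau$. So $\iota$ is injective on the $\tau$-page. By (5), $x\otimes c_0$ and $x\otimes c$ represent the same class on the $\omega$-page. Hence
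$$\iota\theta[x]=\theta[x\otimes c],$$
and it remains to show that the right side vanishes.

In case (A) we have $x\otimes c\in F_{P+q_\omega}$, so $[x\otimes c]=0$.

In case (B) we may assume that $C$ is finite cellular, by Lemma 2.1(2). Concatenate $l$ translates of the path. The result still lies in $\Lambda_\tau\cap b_\omega$, and it ends at $lv$. The class $[x\otimes c]$ comes from the subcomplex $C\otimes c$, which is $C$ translated by $lv$. Since $v\in\Lambda_\tau^+$, for large $l$ this subcomplex has no cell in $Q+V_\tau$. Its term $S(Q;\tau)$ is then zero, and so $\theta[x\otimes c]=0$. ∎

### 3.4 Two filtrations and irrational slopes

For $n=2$ each page of a word in $1$ and $2$ has three differentials: $d^1$, $d^2$ and $d^1+d^2$. After the third, an ordinary spectral sequence remains.

**Example 3.10.** In [M2, §3.4] the normal vector $(3,5)$ is reached by the words $12121^\infty\mathsf x$ and $12112^\infty\mathsf x$. Each involves an infinite step and an extension problem. Both have the normal form $1\,2\,1\,\{1,2\}$. For additive $E$, their common page is therefore obtained by taking homology four times, with respect to $d^1$, $d^2$, $d^1$ and $d^1+d^2$.

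Infinite words in which both letters recur correspond to irrational slopes. They are set aside in [M2, §3.4] for lack of a natural route to the limit. By Theorem 3.3(d), such a page carries exactly one differential up to scalars, and its direction is $(1,1)$ whatever the slope. This differential starts a route to the limit. The route is the usual spectral sequence of a totally ordered filtration, so its steps are densely ordered, and it exists for every $n$.

**Proposition 3.11.** *Let $n\ge2$, let $E$ be excisive, and let $\omega$ be an infinite word in which all $n$ letters recur. For $r\in\mathfrak a$, let $S_r(P)$ be the translate by $P$ of $S^{p,\,p-r}_{q+r,\,q}$.*

1. *$S_r(P)$ is a subquotient of $S(P;\omega)$, with equality if $n=2$ and $r=(1,1)$.*
2. *There are differentials $S_r(P)\to S_r(P-r)$. Their homology at $P$ has every $S_{r'}(P)$ with $r'>r$ as a subquotient.*
3. *Every $S_r(P)$ has as a subquotient the $P$-th quotient of the filtration that the total order of $\omega$ induces on the limit.*

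*For a finite cellular complex only finitely many of these differentials are nonzero, and the process ends with the quotients in (3).*

*Proof.* By Lemma 3.9 the order is total, so $z=-\mathfrak a$ and $b=\mathbb Z^n\setminus\mathfrak a$. Thus $p-r\subseteq z$ and $b\subseteq q+r$, with equality if $r$ is the least element of $\mathfrak a$. Now (1) follows from (S1).

By (S2) and (S3) the differentials exist, and their homology at $0$ is $S^{p,\,q-r}_{p+r,\,q}$. With (S1) this gives (2). Statement (3) follows from (S1) and (S4).

For a finite cellular complex, $S_r(P)$ depends only on which cells lie in the four downsets. So it changes only when $r$ passes a difference of two cell positions, and for large $r$ it is the term in (S4). ∎
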